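\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{remark}[para]{Remark}
\newtheorem{review}[para]{Review}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{claim}[equation]{}
\numberwithin{equation}{para}

\renewcommand\epsilon{\varepsilon}
\newcommand\HH{{\bf H}}
\newcommand\FF{{\bf F}}
\newcommand\QQ{{\bf Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Homology rank, hyperbolic volume and short generators}
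\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\dim H_1(M;\FF_p)<58.4\cdot\vol M$ whenever $M$ is an orientable hyperbolic $3$-manifold of finite volume and $p$ is a prime. This contains a theorem of Guzman and Shalen, in which the coefficient is $168.602$. The homology bound comes from the inequality $\rank\pi_1(M)<58.4\cdot\vol M$, valid when $\pi_1(M)$ is $2$-semifree, which we obtain by running Gromov's short basis construction from all the points of a net at once. Earlier proofs quote the $\log3$ Theorem, whose usual proof depends on tameness; we prove it directly by counting the edges of a forest.
\end{abstract}

\maketitle

\section{Introduction}

The Margulis Lemma implies that the volume of a hyperbolic manifold bounds the size of its first homology linearly. In dimension three, one would like an explicit number $\lambda$ for which
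\begin{equation}\label{linear}
\dim H_1(M;\FF_p)\le\lambda\cdot\vol M
\end{equation}
holds for all primes $p$ and all orientable hyperbolic $3$-manifolds $M$ of finite volume. Agol, Leininger and Margalit \cite[Proposition 2.2]{alm} obtained $\lambda=334.08$. Guzman and Shalen \cite[Theorem 5.4]{ratioI} proved the strict inequality with $\lambda=168.602$; their coefficient drops to $168.132\ldots$ for non-compact $M$, and to $168.046\ldots$ for compact $M$ and $p=2$. In \cite{ratioII} they reached values near $158$, using the Four Color Theorem, under hypotheses that exclude surfaces of low genus.

Our purpose is to give a simpler proof of \cite[Theorem 5.4]{ratioI}. The argument also yields a smaller coefficient, so that all three assertions of that theorem follow from one statement, proved below as Theorem \ref{main}.

\begin{introtheorem}
If $M$ is an orientable hyperbolic $3$-manifold of finite volume and $p$ is a prime, then
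$$\dim H_1(M;\FF_p)<58.4\cdot\vol M.$$
\end{introtheorem}

As in \cite{alm} and \cite{ratioI}, the real work is to bound the rank of the fundamental group. A group is \emph{$2$-semifree} if any two of its elements generate a free or a free abelian group. Proposition \ref{central} says that $\rank\pi_1(M)<58.4\cdot\vol M$ when $\pi_1(M)$ is $2$-semifree. This contains \cite[Proposition 5.2]{ratioI}, where the bound is $1+(167.781\ldots)\cdot\vol M$.

To explain the simplification we recall the earlier arguments. By the $\log3$ Theorem, $\epsilon=\log3$ is a Margulis number for such a manifold. One takes a maximal $\epsilon$-separated subset, or net, in the $\epsilon$-thick part, and shows that $\pi_1(M)$ is carried by a graph dual to the Voronoi decomposition of the net. The valence of this graph is bounded by $493$ in \cite{alm}. In \cite{ratioI} it is bounded by $314$, by deriving a formula for the volume of the intersection of a ball with the convex hull of a point and another ball, and estimating the resulting function numerically on $47$ intervals. B\"or\"oczky's packing theorem \cite{boroczky} is also used there, to bound the size of the net.

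We keep the net, but have no need of the Voronoi decomposition. Working in $\HH^3$, we choose generators one at a time, always using a shortest segment from the net points already reached to those not yet reached. Two of these segments that start at the same point form a triangle in which the third side is a longest side, and so they make a definite angle. Comparing areas on the unit sphere then shows that each net point accounts for at most $43$ generators. With a single base point this is Gromov's construction of a short basis \cite{gromov}; the same principle bounds the valence of a Euclidean minimal spanning tree. What we add is the observation that it can be run from all the points of the net of \cite{alm} simultaneously. All the segments then have length less than $2\epsilon$, so that negative curvature does little harm.

The $\log3$ Theorem is the case $k=2$ of the $\log(2k-1)$ Theorem. These are due to Culler and Shalen \cite{paradoxical} and to Anderson, Canary, Culler and Shalen \cite{accs}, who used Patterson--Sullivan measures; the general form \cite[Theorem 4.1]{acs} relies in addition on the tameness and density theorems for Kleinian groups. We could quote it, as is done in \cite{alm} and \cite{ratioI}, but Section \ref{ball section} gives a direct proof in half a page. Section \ref{central section} contains the bound on rank, and Section \ref{homology section} the passage to homology. Apart from textbook facts we use three outside results, stated in \ref{quoted}. All three underlie the earlier proofs as well, and they serve only to dispose of manifolds whose fundamental groups are not $2$-semifree.

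The following conventions are in force throughout. An orientable hyperbolic $3$-manifold $M$ is written as $\HH^3/\Gamma$, where $\Gamma\cong\pi_1(M)$ is a discrete, torsion-free group of orientation-preserving isometries; such a group acts freely. The rank of a group is the least size of a generating set. Balls are open, and $B(r)=\pi(\sinh2r-2r)$ is the volume of a ball of radius $r$ in $\HH^3$.

\section{Intersections of large balls}\label{ball section}

In this section we prove the $\log(2k-1)$ Theorem. A finite forest has no more edges than vertices, and we integrate this inequality over a fundamental domain. Such averaging is familiar from the theory of cost \cite{gaboriau}, but we have not seen it used for the present purpose. Arguments based on orbit growth, as in \cite{sw} and \cite{bm}, lose a factor of $2$ in the displacements.

\begin{proposition}\label{displacement}
Suppose that $\xi_1,\ldots,\xi_k$ freely generate a discrete group $F$ of isometries of $\HH^3$. Let $P\in\HH^3$, and put $d_i=\dist(P,\xi_iP)$. Then
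$$\sum_{i=1}^k\frac1{1+e^{d_i}}\le\frac12.$$
\end{proposition}

\begin{proof}
Let $N$ be the ball of radius $r$ about $P$. Make an orbit $O$ of $F$ into a graph by joining $X$ to $\xi_iX$ for each $X\in O$ and each $i$. Since $F$ acts freely, this is the Cayley graph of $F$ with respect to a basis, and hence a tree. The finite set $O\cap N$ spans a forest, whose edges correspond to the pairs $(X,i)$ with $X\in O\cap N\cap\xi_i^{-1}N$. Therefore
$$\sum_{i=1}^k\#(O\cap N\cap\xi_i^{-1}N)\le\#(O\cap N).$$
For any open set $A\subset\HH^3$, the integral of $\#(O\cap A)$ over $O\in\HH^3/F$ is $\vol A$. Hence
\begin{equation}\label{forest}
\sum_{i=1}^k\frac{\vol(N\cap\xi_i^{-1}N)}{\vol N}\le1.
\end{equation}

The center $P_i=\xi_i^{-1}P$ of the ball $\xi_i^{-1}N$ is at distance $d_i>0$ from $P$. Let $H_i$ be the half-space of points at least as close to $P_i$ as to $P$. We have $N\cap H_i\subset\xi_i^{-1}N$, and reflection in $\partial H_i$ interchanges the two balls, so
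$$\vol(N\cap\xi_i^{-1}N)=2\vol(N\cap H_i).$$
Consider a point at distance $t>0$ from $P$, in a direction making an angle $\phi$ with $PP_i$. By the law of cosines it lies in $H_i$ exactly when
$$\cosh t\cosh d_i-\sinh t\sinh d_i\cos\phi\le\cosh t,$$
that is, when $\cos\phi\ge\tanh(d_i/2)\coth t$. As $t\to\infty$, the proportion of the sphere of radius $t$ about $P$ that lies in $H_i$ therefore tends to
$$\frac{1-\tanh(d_i/2)}2=\frac1{1+e^{d_i}}.$$
The ratio $\vol(N\cap H_i)/\vol N$ has the same limit as $r\to\infty$. Thus the $i$-th term of (\ref{forest}) tends to $2/(1+e^{d_i})$, and the proposition follows.
\end{proof}

\begin{definition}
We call $\epsilon>0$ a \emph{Margulis number} for $M=\HH^3/\Gamma$ if, for each $P\in\HH^3$, any two elements of $\Gamma$ that move $P$ by less than $\epsilon$ commute.
\end{definition}

\begin{corollary}\label{log three}
If $M$ is an orientable hyperbolic $3$-manifold with $2$-semifree fundamental group, then $\log3$ is a Margulis number for $M$.
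\end{corollary}

\begin{proof}
Two non-commuting elements of $\Gamma$ generate a free group of rank $2$, and hence generate it freely. If both moved some point by less than $\log3$, each of the two terms in Proposition \ref{displacement} would exceed $1/4$.
\end{proof}

\section{The central result}\label{central section}

The bound on rank, Proposition \ref{central}, needs two lemmas. The first is the source of the number $43$.

\begin{lemma}\label{angles}
Let $P,Q_1,\ldots,Q_m$ be points of $\HH^3$ such that $0<\dist(P,Q_j)\le\log9$ for all $j$, and
$$\dist(P,Q_j)\le\dist(P,Q_k)\le\dist(Q_j,Q_k)\quad\text{whenever }j<k.$$
Then $m\le43$.
\end{lemma}

\begin{proof}
Given $j<k$, put $a=\dist(P,Q_j)$ and $b=\dist(P,Q_k)$, and let $\alpha$ be the angle between $PQ_j$ and $PQ_k$. Since $\cosh(\log9)=41/9$, the law of cosines gives
$$\cos\alpha\le\frac{\cosh a\cosh b-\cosh b}{\sinh a\sinh b}
=\frac{\tanh(a/2)}{\tanh b}\le\frac{\tanh(b/2)}{\tanh b}
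=\frac{\cosh b}{1+\cosh b}\le\frac{41}{50}.$$
Hence $\alpha\ge2\theta$, where $\theta$ is the acute angle with $\cos\theta=\sqrt{0.91}<0.954$. In the unit tangent sphere at $P$, the open disks of radius $\theta$ about the directions of $Q_1,\ldots,Q_m$ are therefore disjoint. Each has area $2\pi(1-\cos\theta)$, so $m<2/0.046<44$.
\end{proof}

The second lemma is a standard property of the thick part, expressed in the universal cover.

\begin{lemma}\label{thick}
Let $\epsilon$ be a Margulis number for an orientable hyperbolic $3$-manifold $\HH^3/\Gamma$. Then the set
$$\Theta=\{P\in\HH^3:\dist(P,\gamma P)\ge\epsilon\text{ for all }\gamma\in\Gamma-\{1\}\}$$
is non-empty and connected.
\end{lemma}

\begin{proof}
Commutation is an equivalence relation on $\Gamma-\{1\}$, and each class $C$ consists either of loxodromics with a common axis or of parabolics with a common fixed point. Let $U_C$ be the set of points moved less than $\epsilon$ by some element of $C$. If it is not empty, $U_C$ is an open round cylinder about the axis or an open horoball; so it is convex, and its frontier $\partial U_C$ is non-empty and path-connected. The sets $U_C$ have union $\HH^3-\Theta$. They form a locally finite family since $\Gamma$ is discrete, and they are disjoint since $\epsilon$ is a Margulis number. As they are open and disjoint, each $\partial U_C$ lies in $\Theta$. It follows that $\Theta\ne\emptyset$.

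The segment between two points of $\Theta$ meets only finitely many of the $U_C$, each in an interval with endpoints on $\partial U_C$. Replacing each such interval by a path in $\partial U_C$ gives a path in $\Theta$.
\end{proof}

\begin{proposition}\label{central}
Let $M=\HH^3/\Gamma$ be an orientable hyperbolic $3$-manifold of finite volume. If $\Gamma$ is $2$-semifree, then
$$\rank\Gamma\le\frac{43}{\pi(4/3-\log3)}\cdot\vol M<58.4\cdot\vol M.$$
\end{proposition}

\begin{proof}
By Corollary \ref{log three}, $\epsilon=\log3$ is a Margulis number for $M$. Let $\Theta$ be as in Lemma \ref{thick}.

Consider the $\Gamma$-invariant sets $S\subset\HH^3$ in which distinct points are at distance at least $\epsilon$. Such a set is contained in $\Theta$, and the balls of radius $\epsilon/2$ about its points project to disjoint embedded balls in $M$, one for each orbit. So the number $n$ of orbits in $S$ satisfies
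\begin{equation}\label{net size}
n\le\frac{\vol M}{B(\epsilon/2)}=\frac{\vol M}{\pi(4/3-\log3)}.
\end{equation}
Fix $S$ with $n$ as large as possible. Each point of $\Theta$ is at distance less than $\epsilon$ from a point of $S$, since otherwise its orbit could be added to $S$. In particular $S\ne\emptyset$. We claim:

\begin{claim}\label{closest}
If $Y$ is a non-empty proper subset of $S$, then $\dist(P,Q)$ attains a minimum on the pairs $(P,Q)\in Y\times(S-Y)$, and this minimum is less than $2\epsilon=\log9$.
\end{claim}

Indeed, the open $\epsilon$-neighborhoods of $Y$ and $S-Y$ cover the connected set $\Theta$, and both meet it. They must therefore intersect, so some pair is at distance less than $2\epsilon$. The minimum is attained because $S$ is locally finite and has finitely many orbits, so that only finitely many numbers less than $2\epsilon$ occur as distances between its points.

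Now let $S_0\subset S$ consist of one point from each orbit. We define subgroups $\{1\}=\Gamma_0\le\Gamma_1\le\cdots$ of $\Gamma$ recursively, writing $Y_k=\Gamma_k\cdot S_0$. If $Y_k=S$ we stop. Otherwise we use \ref{closest} to choose a pair
$$(P_k,Q_k)\in Y_k\times(S-Y_k)$$
at minimal distance. Since $\Gamma_k$ preserves both $Y_k$ and $S-Y_k$, we may take $P_k\in S_0$. We choose $\gamma_k\in\Gamma$ with $Q_k\in\gamma_k\cdot S_0$, and set $\Gamma_{k+1}=\langle\Gamma_k,\gamma_k\rangle$. Thus $Q_k\in Y_{k+1}$.

Suppose that $j<k$ and $P_j=P_k=P$. Then $(P,Q_k)$ was a candidate at step $j$, because $Q_k\notin Y_j$; and $(Q_j,Q_k)$ was a candidate at step $k$, because $Q_j\in Y_k$. By minimality,
$$\dist(P,Q_j)\le\dist(P,Q_k)\le\dist(Q_j,Q_k).$$
Lemma \ref{angles} now shows that each of the $n$ points of $S_0$ occurs as $P_k$ for at most $43$ values of $k$. Hence the process stops, with $Y_m=S$, for some $m\le43n$.

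Fix $P\in S_0$. For any $\gamma\in\Gamma$ we may write $\gamma P=\delta P'$ with $\delta\in\Gamma_m$ and $P'\in S_0$. Then $P'=P$ by the choice of $S_0$, and $\gamma=\delta$ because $\Gamma$ acts freely. So $\Gamma=\Gamma_m=\langle\gamma_0,\ldots,\gamma_{m-1}\rangle$ has rank at most $43n$. With (\ref{net size}) this gives the first inequality. The second holds because $\pi(4/3-\log3)>0.737$ and $43/0.737<58.4$.
\end{proof}

\section{Homology bounds}\label{homology section}

It remains to treat manifolds whose fundamental groups are not $2$-semifree. As in \cite{alm} and \cite{ratioI}, the point is that these have very little homology.

\begin{review}\label{quoted}
Let $M$ be an orientable hyperbolic $3$-manifold of finite volume, and let $p$ be a prime. We use the following published results.
\begin{enumerate}
\item A two-generator subgroup of $\pi_1(M)$ is free, free abelian, or of finite index (Jaco and Shalen \cite[Theorem VI.4.1]{js}).
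\item If $W$ is a closed orientable $3$-manifold and $\pi_1(W)$ has a two-generator subgroup of finite index, then $\dim H_1(W;\FF_p)\le3$ (Shalen and Wagreich \cite[Proposition 1.1]{sw}; see also \cite[Corollary 7.3]{acs}).
\item We have $\vol M>0.94$ (Gabai, Meyerhoff and Milley \cite{gmm}, \cite[Theorem 1.3]{milley}).
\end{enumerate}
The proof of (3) is computer-assisted. We need it only when $\dim H_1(M;\FF_p)\le5$, and the bound $\vol M>0.09$ would suffice for Theorem \ref{main}.
\end{review}

The next lemma is a variant of \cite[Lemma 5.2]{acs} and \cite[Proposition 2.4]{alm}.

\begin{lemma}\label{semifree}
Let $M$ be an orientable hyperbolic $3$-manifold of finite volume. If $\pi_1(M)$ is not $2$-semifree, then $\dim H_1(M;\FF_p)\le5$ for every prime $p$.
\end{lemma}

\begin{proof}
By \ref{quoted}(1), $\pi_1(M)$ has a two-generator subgroup of finite index. Hence $\dim H_1(M;\QQ)\le2$. By Poincar\'e--Lefschetz duality, this dimension is at least the number of boundary tori of a compact core of $M$. Attach a solid torus along each of these tori, if there are any, to obtain a closed orientable manifold $W$. Then $\pi_1(W)$ is obtained from $\pi_1(M)$ by adding at most two relations. In particular it too has a two-generator subgroup of finite index, and \ref{quoted}(2) gives
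$$\dim H_1(M;\FF_p)\le\dim H_1(W;\FF_p)+2\le5.$$
\end{proof}

\begin{theorem}\label{main}
If $M$ is an orientable hyperbolic $3$-manifold of finite volume and $p$ is a prime, then
$$\dim H_1(M;\FF_p)<58.4\cdot\vol M.$$
\end{theorem}

\begin{proof}
If $\pi_1(M)$ is $2$-semifree, this follows from Proposition \ref{central}, since $\dim H_1(M;\FF_p)\le\rank\pi_1(M)$. If not, Lemma \ref{semifree} and \ref{quoted}(3) give $\dim H_1(M;\FF_p)\le5<6\cdot\vol M$.
\end{proof}

\begin{remark}
The coefficient $168.602$ is also valid without orientability. If $M$ is non-orientable, with orientation cover $M'$, then $\vol M=(\vol M')/2>0.47$, and
$$\dim H_1(M;\FF_p)\le1+\dim H_1(M';\FF_p)<1+116.8\cdot\vol M<119\cdot\vol M.$$
\end{remark}

\end{document}
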